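\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\fl}[1]{\langle #1\rangle}
\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\title[Exterior Power Operations via Relative $K$-Groups]
{Comparing Exterior Power Operations via Relative
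\texorpdfstring{$K$}{K}-Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Exterior power operations on higher $K$-groups can be defined homotopically,
following Grayson, or by means of binary complexes, following Harris, K\"ock and
Taelman. K\"ock and Zanchetta proved that the two definitions agree for every
assembly of power operations on idempotent complete exact categories which
preserves quasi-isomorphisms. We give a short proof of their theorem. It rests on
the naturality of Grayson's operations, applied to one relative $K$-group, and
needs no operations on categories with weak equivalences. The hypothesis on
quasi-isomorphisms turns out to be automatic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Background}
The operations $\lambda^k$ on the Grothendieck group of a scheme have been
extended to its higher $K$-groups in several ways. Grayson \cite{Gr89} does this
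by a map between simplicial models of the $K$-theory space. His construction
applies to any sequence of exact categories $\cM_n$ with suitable tensor and
exterior products, an \emph{assembly of power operations}. Harris, K\"ock and
Taelman \cite{HKT} start instead from Grayson's presentation
$K_r^\Gr\cong K_r$ of higher $K$-groups by acyclic binary multi-complexes
\cite{Gr12}, and apply the Dold-Puppe construction to the generators. The main
theorem of K\"ock and Zanchetta \cite[Theorem~3.9]{KZ} says that the two
constructions give the same operations.

\subsection*{Main results}
We give a simpler proof of that theorem. For every assembly of idempotent complete
exact categories and all $n,r\ge0$ and $k\ge1$, we show in Theorem~\ref{thm:main}
that the isomorphisms $K_r^\Gr\cong K_r$ identify the two operations
$\lambda^k\colon K_r(\cM_n)\to K_r(\cM_{nk})$. The assumption in \cite{KZ} that
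exterior powers preserve quasi-isomorphisms is not needed, and in fact always
holds (Remark~\ref{rem:qis}).

The idea is as follows. Let $C\cM$ and $B\cM$ be the categories of complexes and of
binary complexes, with acyclic parts $C^q\cM$ and $B^q\cM$. Grayson's presentation
is obtained by iterating a surjection
$\beta\colon K_{r-1}(B^q\cM)\to K_r(\cM)$. Up to a diagonal class, every
$z\in K_{r-1}(B^q\cM)$ lifts to an element $y$ of the relative group
$K_r(B\cM,B^q\cM)$ such that
\[\partial y=z,\qquad \bot y=0,\qquad \top y=\iota x\]
for some $x\in K_r(\cM)$, and these equations force $\beta z=x$. Here $\top$ and
$\bot$ select one of the two differentials, and $\iota$ places an object in
degree~$0$. The equations involve only a boundary map and exact functors which
respect power operations. So they remain true after applying $\lambda^k$, and hence
$\beta\lambda^kz=\lambda^k\beta z$.

\subsection*{Related results}
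The proof in \cite{KZ} extends Grayson's operations to categories with weak
equivalences and transfers Waldhausen's fibration theorem to the subdivided and the
iterated $G$-construction. It also puts power operations on complexes of Euler
characteristic zero and on binary complexes with one acyclic differential. It then
follows the operations through each equivalence in the proof of \cite{Gr12}. None of
these steps occurs here. We take from \cite{KZ} the general setting, the induction
through $B^q\cM$, and the reading of Grayson's isomorphism on homotopy groups. We use
none of its results about power operations.

The Dold-Puppe construction for binary complexes, its homotopy invariance, and the
vanishing of products on $K_1^\Gr$ are from \cite{HKT}; we reprove what we need in
the generality of assemblies. Obtaining operations on relative $K$-groups from
naturality is a familiar device, see for instance \cite{Le}. K\"ock and Turner
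\cite{KT} construct such operations algebraically, and their definition uses the
substitution $z\mapsto z-\Delta\bot z$ that we also use. For the consequences of the
comparison theorem, in particular for equivariant $K$-theory, we refer to
\cite[Sections~4 and~5]{KZ}.

\subsection*{Overview}
Section~\ref{sec:complexes} constructs the assemblies of complexes, which are needed
to state the theorem. Section~\ref{sec:relative} recalls Grayson's operations and
notes that they act on relative $K$-groups. Section~\ref{sec:comparison} contains
the comparison.

\section{Assemblies of Complexes}\label{sec:complexes}

In this section we pass from an assembly to assemblies of ordinary and binary
complexes. All exact categories are small and, without loss of generality, have just
one zero object.

A \emph{flag} is a chain $\bV=(V_1\mono\dots\mono V_k)$ of admissible
monomorphisms. If a flag is cut into consecutive blocks $\bU\bV$, then $\bV/\bU$
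denotes a flag of quotients of the terms of $\bV$ by the last term of $\bU$. The
following are the axioms of \cite[Section~7]{Gr89}, with the name given to them in
\cite{KZ}.

\begin{defn}
An \emph{assembly (of power operations)} $\cM$ consists of exact categories $\cM_n$,
$n\ge0$, associative bi-exact functors
$\otimes\colon\cM_n\times\cM_p\to\cM_{n+p}$, and functors
$\bV\mapsto\fl{\bV}=V_1\wedge\dots\wedge V_k$ from flags of length $k\ge1$ in
$\cM_n$ to $\cM_{nk}$ (the identity for $k=1$), together with natural associative
maps
\[\text{(E1)}\quad\fl{\bU}\otimes\fl{\bV}\to\fl{\bU\bV},\qquad
\text{(E2)}\quad\fl{\bU\bV}\to\fl{\bU}\otimes\fl{\bV/\bU}.\]
These are subject to three conditions.
\begin{itemize}
\item[(E3)] The two composites
$\fl{\bU\bV}\otimes\fl{\bW}\to\fl{\bU}\otimes\fl{(\bV\bW)/\bU}$ agree.
\item[(E4)] The two composites
$\fl{\bU}\otimes\fl{\bV\bW}\to\fl{\bU\bV}\otimes\fl{\bW/\bV}$ agree.
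\item[(E5)] For every flag $\bU W'W\bX$, the sequence
\[0\to\fl{\bU W'\bX}\to\fl{\bU W\bX}\to\fl{\bU}\otimes\fl{(W\bX)/W'}\to0\]
is exact. Here $\bU$ and $\bX$ may be empty, and an empty tensor factor is omitted.
\end{itemize}
A \emph{morphism} of assemblies is a sequence of exact functors which commute
strictly with all these data. A \emph{subassembly} is a sequence of full,
extension-closed subcategories preserved by $\otimes$ and $\wedge$.
\end{defn}

We put $\Lambda^kV:=V\wedge\dots\wedge V$. Given a flag
$V_1\mono\dots\mono V_k\mono V$, let
$P_i:=V_1\wedge\dots\wedge V_i\wedge V\wedge\dots\wedge V$, with $k$ factors in all.
By (E5) we have a natural filtration
\begin{equation}\label{eq:filtration}
\begin{gathered}
V_1\wedge\dots\wedge V_k=P_k\mono\dots\mono P_0=\Lambda^kV,\\
P_{i-1}/P_i\cong(V_1\wedge\dots\wedge V_{i-1})\otimes\Lambda^{k-i+1}(V/V_i).
\end{gathered}
\end{equation}
Taking all $V_i$ equal to $V'$, we see that a short exact sequence
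$V'\mono V\twoheadrightarrow V''$ gives a natural filtration of $\Lambda^kV$ with
quotients
\begin{equation}\label{eq:quotients}
\Lambda^kV',\qquad\Lambda^iV'\otimes\Lambda^{k-i}V''\quad(0<i<k),\qquad\Lambda^kV''.
\end{equation}
Taking $V'=V$ shows that $\Lambda^k0=0$.

\medskip

Let $\cN$ be an idempotent complete exact category. We write $C\cN$ for the exact
category of bounded chain complexes in degrees $\ge0$, and $B\cN$ for that of
\emph{binary} complexes, which are bounded graded objects in degrees $\ge 0$ with two
differentials. The functors $\top,\bot\colon B\cN\to C\cN$ keep the top and the
bottom differential, respectively, and $\Delta\colon C\cN\to B\cN$ doubles the
differential. Let $V[i]$ be the object $V$ placed in degree $i$, and let
$\iota V:=V[0]$. The full subcategories $C^q\cN$ and $B^q\cN$ consist of the objects
which are acyclic for each of their differentials.

There is an embedding of $\cN$ in an abelian category such that a bounded complex is
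acyclic in $\cN$ if and only if it is exact there (\cite[Appendix~A]{TT},
\cite[Section~2]{HKT}). Hence contractible complexes are acyclic, and if two terms of
a short exact sequence in $C\cN$ are acyclic, so is the third. Direct summands of
acyclic complexes are acyclic too, so all four categories are again idempotent
complete.

We will use two finite filtrations. The \emph{naive} filtration of an ordinary or
binary complex $V$ has the quotients $V_i[i]$. The \emph{canonical} filtration of an
acyclic complex $V$, by the subcomplexes $(\dots\to V_{i+1}\to Z_iV)$, has the
contractible quotients $Z_iV\xrightarrow{\;1\;}Z_iV$ in degrees $i+1$ and $i$. Here
$Z_iV$ is the object of $i$-cycles.

The Dold-Kan functors $\Gamma$ and $N$ are mutually inverse exact equivalences
between complexes in degrees $\ge0$ and simplicial objects in $\cN$, and they
preserve homotopies (\cite[Theorem~1.2.3.7]{Lu}, \cite[Section~2]{HKT}). We use the
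models
\[(\Gamma V)_m=\bigoplus_{[m]\twoheadrightarrow[p]}V_p,\qquad
(NX)_m=\bigcap_{i<m}\ker(d_i\colon X_m\to X_{m-1}),\]
in which the differential of $V$ enters only the last face maps of $\Gamma V$. The
object $(NX)_m$ maps isomorphically onto the quotient of $X_m$ by its degenerate
part. We choose direct sums and kernels once and for all, dropping zero summands and
taking $(NX)_0=X_0$.

From now on $\cM$ is an assembly of idempotent complete categories. For complexes we
define
\[V\otimes W:=N(\Gamma V\otimes\Gamma W),\qquad
V_1\wedge\dots\wedge V_k:=N(\Gamma V_1\wedge\dots\wedge\Gamma V_k)\quad(k\ge2),\]
where the operations on the right are applied in each simplicial degree. We write
$C\cM$ for the sequence $(C\cM_n)_{n\ge0}$, and similarly in the other cases.

\begin{prop}\label{prop:assemblies}\mbox{}
\begin{enumerate}
\item[(a)] $C\cM$ is an assembly and $\iota\colon\cM\to C\cM$ is a morphism.
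\item[(b)] If $V$ or $W$ is acyclic, so is $V\otimes W$. Moreover $C^q\cM$ is a
subassembly of $C\cM$.
\item[(c)] Applying the construction to each differential makes $B\cM$ an assembly
with subassembly $B^q\cM$. The functors $\top$, $\bot$ and $\Delta$ are morphisms.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Simplicial objects form an assembly degreewise, and the Dold-Kan equivalence
carries this structure to complexes in degrees $\ge0$. By our choices,
$\Gamma\iota V$ is the constant simplicial object $V$ and $N$ takes it back to
$\iota V$. So $\iota$ commutes with the structure.

It remains to check boundedness, for which $\otimes$ and $\Lambda^k$ suffice by
\eqref{eq:filtration}. The functor $\otimes$ on $\cM_n\times\cM_p$ has degree
$\le2$ in the sense of cross effects. By \eqref{eq:quotients}, the second cross
effect of $\Lambda^k$ is filtered by the functors
$\Lambda^iV'\otimes\Lambda^{k-i}V''$, $0<i<k$. So $\Lambda^k$ has degree $\le k$, by
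induction. Now we use the standard bound \cite[Corollary~4.6]{SK}: if $F$ has degree
$\le d$ and $V$ vanishes above degree $\ell$, then $(NF\Gamma V)_m=0$ for $m>d\ell$.
(Indeed, $F((\Gamma V)_m)$ is spanned by the values of $F$ on sums of at most $d$ of
the summands $V_p$. Any $d$ surjections $[m]\to[p]$ with $p\le\ell$ identify a common
pair $j,j+1$, so all these values are degenerate.)

(b) Every functor preserves simplicial homotopies, and $\Lambda^k0=0$. So if $V$ is
contractible, then $V\otimes W$, $W\otimes V$ and $\Lambda^kV$ are contractible. Now
let $V$ be acyclic. Its canonical filtration and bi-exactness show that $V\otimes W$
and $W\otimes V$ are acyclic. By \eqref{eq:quotients}, applied in $C\cM$, and
induction on the length of the canonical filtration, every $\Lambda^kV$ is acyclic.
Finally, for a flag of acyclic complexes apply \eqref{eq:filtration} with $V=V_k$.
Then $P_0$ and all $P_{i-1}/P_i$ are acyclic, and hence so is $P_k$.

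(c) The objects $(NX)_m$ and the Dold-Kan isomorphisms are defined using only
degeneracies and face maps other than the last. In $\Gamma V$ these operators do not
involve the differential of $V$. Therefore the graded objects underlying
$V\otimes W$ and $V_1\wedge\dots\wedge V_k$ do not depend on the differentials. The
same holds for the graded maps underlying induced morphisms, the associativity
isomorphisms, (E1) and (E2). So the constructions for the two differentials combine
to a construction on binary complexes which commutes with $\top$, $\bot$ and
$\Delta$. The axioms can be checked after applying $\top$, and $B^q\cM$ is a
subassembly by~(b).
\end{proof}

By iterating, we obtain the assemblies $(B^q)^s\cM$ for all $s\ge0$.

\begin{rem}\label{rem:qis}
In \cite{KZ} it is assumed that $\Lambda^k$ preserves quasi-isomorphisms in each
$C(B^q)^s\cM_n$. This is automatic. A quasi-isomorphism factors through its mapping
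cylinder as an admissible monomorphism with acyclic cokernel followed by a homotopy
equivalence. The functor $\Lambda^k$ preserves maps of the first kind by
\eqref{eq:quotients} and Proposition~\ref{prop:assemblies}(b), and it preserves
homotopy equivalences.
\end{rem}

\section{Operations on Relative \texorpdfstring{$K$}{K}-Groups}\label{sec:relative}

This section collects what we need to know about Grayson's operations.

For an exact category $\cN$, let $G\cN$ be the geometric realisation of its
$G$-construction, pointed by the zero object. It is naturally equivalent to the
$K$-theory space of $\cN$ \cite[Theorem~3.1]{GG}, so $K_r(\cN)=\pi_rG\cN$. Let
$G^k\cN$ be the realisation of the $k$-fold iterated construction. For an assembly
$\cM$, Grayson \cite[Sections~4--7]{Gr89} defines pointed maps
\begin{equation}\label{eq:zigzag}
G\cM_n\longrightarrow G^k\cM_{nk}\xleftarrow{\ \simeq\ }G\cM_{nk}.
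\end{equation}
The right-hand map is a homotopy equivalence, natural for exact functors. The
left-hand map is the homeomorphism onto the $k$-fold edgewise subdivision, followed by
a multi-simplicial map given by formulas in $\otimes$, $\wedge$, (E1) and (E2). Thus
\eqref{eq:zigzag} is natural for morphisms of assemblies.

Grayson's operation $\lambda^k\colon K_r(\cM_n)\to K_r(\cM_{nk})$ is obtained by
applying $\pi_r$ to \eqref{eq:zigzag}. For $r\ge1$ it is therefore a homomorphism. For
$r=0$ it is the classical operation \cite[Section~8]{Gr89}, which is determined by
$\lambda^k[V]=[\Lambda^kV]$ and
\begin{equation}\label{eq:sum}
\lambda^k(a+b)=\lambda^ka+\sum_{0<i<k}\lambda^ia\cdot\lambda^{k-i}b+\lambda^kb.
\end{equation}

For an exact subcategory $\cA\subseteq\cB$ and $r\ge1$, let $K_r(\cB,\cA)$ be
$\pi_{r-1}$ of the homotopy fibre of $G\cA\to G\cB$. As $K$-theory spaces are
naturally infinite loop spaces, this is an abelian group even for $r=1$. It lies in a
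natural long exact sequence
\[\dots\to K_r(\cA)\to K_r(\cB)\to K_r(\cB,\cA)\xrightarrow{\ \partial\ }
K_{r-1}(\cA)\to K_{r-1}(\cB).\]

\begin{lem}\label{lem:relative}
For every subassembly $\cA$ of an assembly $\cB$ and every $r\ge1$, there are maps
$\lambda^k\colon K_r(\cB_n,\cA_n)\to K_r(\cB_{nk},\cA_{nk})$ with $\lambda^k0=0$.
They commute with $\partial$, with the maps $K_r(\cB_n)\to K_r(\cB_n,\cA_n)$, and with
morphisms of such pairs of assemblies.
\end{lem}

\begin{proof}
By naturality, we have a commutative diagram of pointed spaces
\[\xymatrix{
G\cA_n\ar[r]\ar[d]&G^k\cA_{nk}\ar[d]&G\cA_{nk}\ar[l]_-{\simeq}\ar[d]\\
G\cB_n\ar[r]&G^k\cB_{nk}&G\cB_{nk}\ar[l]_-{\simeq}
}\]
which is functorial in the pair. The right-hand square induces a weak equivalence
between the vertical homotopy fibres. Now pass to the long exact sequences of the
three columns.
\end{proof}

We do not claim that these maps are additive when $r=1$, and will not need this.

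\section{Comparison of the Two Constructions}\label{sec:comparison}

We first recall the isomorphism which appears in the statement of the theorem. No
power operations are involved until Proposition~\ref{prop:key}.

Let $\cN$ be an idempotent complete exact category and let $r\ge1$. In \cite{Gr12},
bounded complexes may live in negative degrees as well; we indicate this by a bar. By
Waldhausen's fibration theorem \cite[1.6.4]{Wa}, the groups
$K_r(\bar C\cN,\bar C^q\cN)$ and $K_r(\bar B\cN,\bar B^q\cN)$ are the $K$-groups of
$\bar C\cN$ and $\bar B\cN$ with respect to quasi-isomorphisms. Put
\[L_r:=\ker\bigl(\bot\colon K_r(\bar B\cN,\bar B^q\cN)\to
K_r(\bar C\cN,\bar C^q\cN)\bigr).\]
Grayson's isomorphism is the composite of the three isomorphisms
\begin{equation}\label{eq:grayson}
K_r(\cN)\xrightarrow{\ \iota\ }K_r(\bar C\cN,\bar C^q\cN)\xleftarrow{\ \top\ }L_r
\xrightarrow{\ \partial\ }K_{r-1}(\bar B^q\cN)/\Delta K_{r-1}(\bar C^q\cN).
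\end{equation}
The first is the Gillet-Waldhausen isomorphism \cite[1.11.7]{TT}. By
\cite[Theorem~4.8]{Gr12}, the inclusion functor identifies $L_r$ with the $r$th
$K$-group, with respect to quasi-isomorphisms, of the binary complexes with acyclic
bottom differential. The second isomorphism is then \cite[Remark~5.8 and
Theorem~5.9]{Gr12}, and the third is \cite[Theorem~4.3 and Corollary~4.5]{Gr12}. This
is the composite written out in \cite[Section~3]{KZ}. The sign convention for
$\partial$ is immaterial below, because $\lambda^k$ is additive on $K_r$.

The inclusion $B^q\cN\subseteq\bar B^q\cN$ and the inverse of \eqref{eq:grayson} give
a natural homomorphism
\[\beta\colon K_{r-1}(B^q\cN)\to K_r(\cN)\qquad\text{with}\qquad\beta\Delta=0.\]
For $r\ge0$, let $K_r^\Gr(\cN)$ be the quotient of $K_0((B^q)^r\cN)$ by the classes of
those multi-complexes whose two differentials agree in some direction. Grayson's
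presentation (\cite[Corollary~7.4]{Gr12}, with \cite[Proposition~1.4]{HKT} for the
restriction to degrees $\ge0$) is the isomorphism $K_r^\Gr(\cN)\cong K_r(\cN)$ induced
by
\begin{equation}\label{eq:iterate}
K_0((B^q)^r\cN)\xrightarrow{\ \beta\ }K_1((B^q)^{r-1}\cN)\xrightarrow{\ \beta\ }\dots
\xrightarrow{\ \beta\ }K_r(\cN).
\end{equation}

\begin{lem}\label{lem:lift}
Let $r\ge1$. For $x\in K_r(\cN)$, $y\in K_r(B\cN,B^q\cN)$ and $z\in K_{r-1}(B^q\cN)$,
consider the equations
\begin{equation}\label{eq:three}
\partial y=z,\qquad\bot y=0,\qquad\top y=\iota x,
\end{equation}
the last two being equations in $K_r(C\cN,C^q\cN)$.
\begin{enumerate}
\item[(a)] If \eqref{eq:three} holds, then $\beta z=x$.
\item[(b)] If $\bot z=0$, there exist $x$ and $y$ such that \eqref{eq:three} holds.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The image of $y$ in $K_r(\bar B\cN,\bar B^q\cN)$ lies in $L_r$, so this is the
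definition of $\beta$.

(b) We begin with a standard computation, as in \cite[1.11.7]{TT} and
\cite[Theorem~4.3]{Gr12}. By Quillen's additivity theorem \cite[\S3]{Qu}, an exact
functor with a finite admissible filtration by exact functors induces on $K$-groups
the sum of the maps induced by the quotients. We apply this to the naive and the
canonical filtration, first for complexes of bounded length and then in the colimit.
For every $s\ge0$, it shows that $V\mapsto(V_i)_i$ identifies both $K_s(B\cN)$ and
$K_s(C\cN)$ with $\bigoplus_{i\ge0}K_s(\cN)$, and that $V\mapsto(Z_iV)_i$ does the same
for $K_s(C^q\cN)$. In particular, $\bot\colon K_s(B\cN)\to K_s(C\cN)$ is bijective.
The map $K_s(\cN)\oplus K_s(C^q\cN)\to K_s(C\cN)$ given by $\iota$ and the inclusion
becomes
\[(a,(b_i)_i)\mapsto(a+b_0,\ b_0+b_1,\ b_1+b_2,\ \dots),\]
so it is bijective too. By the long exact sequence,
$\iota\colon K_r(\cN)\to K_r(C\cN,C^q\cN)$ is therefore bijective.

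Now let $\bot z=0$. Since $\bot$ is injective on $K_{r-1}(B\cN)$, the image of $z$ in
that group vanishes, so $z=\partial y'$ for some $y'$. Put $y:=y'-\Delta\bot y'$. Then
$\bot y=0$ and $\partial y=z-\Delta\bot z=z$. Finally, put $x:=\iota^{-1}\top y$.
\end{proof}

We return to an assembly $\cM$ of idempotent complete categories. In the next
proposition, $\lambda^k$ denotes Grayson's operations for the assemblies $B^q\cM$ and
$\cM$.

\begin{prop}\label{prop:key}
For all $r,k\ge1$, $n\ge0$ and $z\in K_{r-1}(B^q\cM_n)$, we have
\[\beta\lambda^kz=\lambda^k\beta z\quad\text{in }K_r(\cM_{nk}).\]
\end{prop}

\begin{proof}
Suppose first that $\bot z=0$, and choose $x$ and $y$ as in Lemma~\ref{lem:lift}(b).
By Proposition~\ref{prop:assemblies}, $\iota$ is a morphism of assemblies, and
$\top,\bot\colon(B\cM,B^q\cM)\to(C\cM,C^q\cM)$ are morphisms of pairs. So
Lemma~\ref{lem:relative} gives
\[\partial\lambda^ky=\lambda^kz,\qquad\bot\lambda^ky=0,\qquad
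\top\lambda^ky=\iota\lambda^kx.\]
Applying Lemma~\ref{lem:lift}(a) twice, we obtain
$\beta\lambda^kz=\lambda^kx=\lambda^k\beta z$.

In general, write $z=z_0+\Delta c$ with $c:=\bot z$, so that $\bot z_0=0$. Since
$\beta\Delta=0$, it suffices to show that $\lambda^kz-\lambda^kz_0$ lies in the image
of $\Delta$. If $r\ge2$, then $\lambda^k$ is additive on $K_{r-1}$ and this difference
is $\Delta\lambda^kc$. If $r=1$, then by \eqref{eq:sum} it is
\[\Delta\lambda^kc+\sum_{0<i<k}\lambda^iz_0\cdot\Delta\lambda^{k-i}c.\]
So it remains to see that $[V]\cdot\Delta[W]$ lies in the image of $\Delta$ whenever
$V$ is an acyclic binary complex and $W$ is an acyclic complex. The naive filtration of
$V$ induces a filtration of $V\otimes\Delta W$ with the quotients
$\Delta(V_j[j]\otimes W)$. These are acyclic by
Proposition~\ref{prop:assemblies}(b), so it is a filtration by acyclic binary
complexes. Hence $[V]\cdot\Delta[W]=\Delta\sum_j[V_j[j]\otimes W]$.
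\end{proof}

The combinatorial operation on $K_r^\Gr(\cM_n)$ of \cite[Theorem~6.2]{HKT} and
\cite[Section~3]{KZ} is the one induced by the classical operation $\lambda^k$ on
$K_0((B^q)^r\cM_n)$. That it is well defined will come out of the proof of our main
theorem.

\begin{thm}\label{thm:main}
Let $\cM$ be an assembly of idempotent complete exact categories, and let $n,r\ge0$ and
$k\ge1$. The classical operation $\lambda^k$ on $K_0((B^q)^r\cM_n)$ descends to
$K_r^\Gr(\cM_n)$, and the diagram
\[\xymatrix{
K_r^\Gr(\cM_n)\ar[r]^-{\lambda^k}\ar[d]_{\cong}&K_r^\Gr(\cM_{nk})\ar[d]^{\cong}\\
K_r(\cM_n)\ar[r]^-{\lambda^k}&K_r(\cM_{nk})
}\]
commutes. Here the vertical maps are the isomorphisms of \cite[Corollary~7.4]{Gr12} and
the bottom map is the operation of \cite{Gr89}.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:key}, applied to the assemblies $(B^q)^s\cM$ for $0\le s<r$,
every arrow in \eqref{eq:iterate} commutes with Grayson's operations. On the first
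group in \eqref{eq:iterate}, Grayson's operation is the classical one. Since the
composite \eqref{eq:iterate} induces the vertical isomorphisms, both assertions follow.
\end{proof}

\begin{cor}
Let $X$ be a quasi-compact scheme. For all $r\ge0$ and $k\ge1$, the operations
$\lambda^k$ on $K_r(X)$ defined in \cite{Gr89} and in \cite{HKT} coincide.
\end{cor}

\begin{proof}
Take every $\cM_n$ to be the idempotent complete category $\cP(X)$ of vector bundles on
$X$, with its usual tensor product, and let $V_1\wedge\dots\wedge V_k$ be the image of
$V_1\otimes\dots\otimes V_k$ in the $k$th exterior power of $V_k$. Then apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{Gr89}

\bibitem[GG]{GG} H.~Gillet and D.~R.~Grayson, \emph{The loop space of the
$Q$-construction}, Illinois J. Math. \textbf{31} (1987), 574--597.

\bibitem[Gr89]{Gr89} D.~R.~Grayson, \emph{Exterior power operations on higher
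$K$-theory}, $K$-Theory \textbf{3} (1989), 247--260.

\bibitem[Gr12]{Gr12} D.~R.~Grayson, \emph{Algebraic $K$-theory via binary complexes},
J. Amer. Math. Soc. \textbf{25} (2012), 1149--1167.

\bibitem[HKT]{HKT} T.~Harris, B.~K\"ock and L.~Taelman, \emph{Exterior power operations
on higher $K$-groups via binary complexes}, Ann. $K$-Theory \textbf{2} (2017), 409--449.

\bibitem[KT]{KT} B.~K\"ock and J.~Turner, \emph{Exterior power operations on relative
$K$-theory}, arXiv:2607.09538.

\bibitem[KZ]{KZ} B.~K\"ock and F.~Zanchetta, \emph{Comparison of exterior power
operations on higher $K$-theory of schemes}, arXiv:2110.06599.

\bibitem[Le]{Le} M.~Levine, \emph{Lambda-operations, $K$-theory and motivic cohomology},
in: Algebraic $K$-theory, Fields Inst. Commun. \textbf{16}, Amer. Math. Soc., 1997,
131--184.

\bibitem[Lu]{Lu} J.~Lurie, \emph{Higher Algebra}, 2017.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in
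Math. \textbf{341}, Springer, 1973, 85--147.

\bibitem[SK]{SK} R.~Satkurunath and B.~K\"ock, \emph{An algorithmic approach to
Dold-Puppe complexes}, Homology Homotopy Appl. \textbf{12} (2010), 301--326.

\bibitem[TT]{TT} R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of
schemes and of derived categories}, in: The Grothendieck Festschrift III, Progr. Math.
\textbf{88}, Birkh\"auser, 1990, 247--435.

\bibitem[Wa]{Wa} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture Notes in
Math. \textbf{1126}, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
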